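\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,tikz}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof: }\ignorespaces}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\inte}{\mathop{\rm int}}
\newcommand{\avg}{\mathop{\rm avg}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight Worst-Case Bounds for Planar Point Location\\ with Equal and Unequal Comparison Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planar point location structure finds the face of an $n$-edge subdivision that contains a query point by comparing the point with lines. The best known worst-case bound, due to Seidel and Adamy, is $\log n+2\sqrt{\log n}+O(\log\log n)$ comparisons. Their nearly matching lower bound covers only searches that proceed through trapezoids. The cost when arbitrary lines may be used has remained undetermined.

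We determine it up to an additive constant: it is $\log n+\log\log n\pm O(1)$. The upper bound uses a splitting and charging method that resembles one from unequal letter cost prefix-free coding. The lower bound comes from a self-similar family of nested rectangles. Both bounds extend to comparisons whose two outcomes have different costs. Linear space can be had for $O(\log\log\log n)$ further comparisons.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $G$ be a {\em planar subdivision}, i.e., a set of $n$ line segments, called {\em edges}, that meet only at common endpoints. Its {\em faces} are the connected components of the rest of the plane. A {\em linear decision tree} is a finite binary tree in which every internal node holds a line. A query point starts at the root and branches according to the side of the line on which it lies; a point on the line may take either branch. The points that can reach a node form a closed convex set, the {\em cell} of the node. The tree {\em locates} $G$ if every leaf is labelled with a face whose closure contains the cell of the leaf.

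The {\em cost} of a query is the number of comparisons it makes. Let $OPT(n)$ be the least number such that every subdivision with at most $n$ edges is located by a tree in which no query costs more than that. All logarithms are to base 2. In one dimension the corresponding quantity is $\log n+O(1)$, by binary search. In the plane it was known that
\begin{equation}
\label{eq:old}
\begin{split}
OPT(n)&\ge \log n+\log\log n-\log\log\log n-O(1),\\
OPT(n)&\le \log n+2\sqrt{\log n}+\tfrac12\log\log n+O(1).
\end{split}
\end{equation}
The upper bound is due to Seidel and Adamy \cite{SA}. The lower bound follows from T\'oth's bound on the size of binary space partitions \cite{Toth03}.

More generally, the two outcomes of a comparison may have costs $1=c_1\le c_2$, with each node specifying which side is the cheap one. A query then costs the sum of its outcome costs. As in coding theory, the relevant parameter is the positive root $c$ of $2^{-cc_1}+2^{-cc_2}=1$; equal costs give $c=1$. The costs are regarded as fixed, and constants hidden in $O(\cdot)$ may depend upon them. We prove the following.

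\begin{itemize}
\item (Theorems \ref{thm:upper} and \ref{thm:lower}) Both bounds in (\ref{eq:old}) can be improved until they meet:
\begin{equation}
\label{eq:new}
OPT(n)=\frac1c\,(\log n+\log\log n)\pm O(1).
\end{equation}
The tree has $O(n\log n)$ nodes. With equal costs its height is at most $\log n+\log\log(4n)+10$.
\item (Theorem \ref{thm:linear}) If subtrees may be shared, then $O(n)$ nodes suffice for a worst-case cost of $\frac1c(\log n+\log\log n)+O(\log\log\log n)$.
\item (Theorem \ref{thm:kraft}) The upper bounds follow from a Kraft inequality for the plane. With equal costs it says that, if positive integers $D_e$ satisfy $\sum_e(8D_e+2)2^{-D_e}<1$, then one tree answers each query in each face $f$ with at most $\max_{e\subseteq\partial f}D_e+3$ comparisons.
\end{itemize}

Some background will put these results in context.

Query time $O(\log n)$ in linear space was achieved by Kirkpatrick \cite{Kirk}, by Edelsbrunner, Guibas and Stolfi \cite{EGS} and by Sarnak and Tarjan \cite{ST}. Goodrich, Orletsky and Ramaiyer \cite{GOR} took up the exact number of comparisons. They obtained $2\log n+o(\log n)$ in linear space and conjectured that the factor 2 was needed. Seidel and Adamy \cite{SA} refuted this. Besides (\ref{eq:old}), they obtained $\log n+(2+o(1))\sqrt{\log n}$ in linear space, and they proved that the term $2\sqrt{\log n}$ is necessary for {\em trapezoidal search graphs}. Such a structure compares the query only with vertical lines through vertices and with edges that span the current trapezoid. Their lower bound is sometimes quoted without this restriction, but (\ref{eq:new}) shows that the restriction is essential.

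A square root also appears in the expected case. When the faces have bounded size and known probabilities of entropy $H$, Arya, Malamatos, Mount and Wong \cite{AMMW} use $H+O(\sqrt H+1)$ expected comparisons and linear space. Collette et al.\ \cite{CDILM}, whose model of linear decision trees we follow, treat general connected subdivisions. Our Kraft inequality bears on this case too; see Section \ref{sec:examples}, Case 3.

A tree that locates $G$ is a {\em binary space partition} of its edges. Paterson and Yao \cite{PY} built partitions of size $O(n\log n)$, and T\'oth \cite{Toth03,Toth11} showed that the worst-case size for disjoint segments is $\Theta(n\log n/\log\log n)$. Our lower bound therefore has to use the fact that the tree is shallow. The closest earlier result of that kind is Arya's \cite{Arya}: if all cutting lines are axis-parallel, then height $O(\log n)$ can force size $\Omega(n\log n)$.

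Our bin sizes for unequal costs come from prefix-free coding with unequal letter costs. Shannon's splitting rule \cite{Shannon} was adapted to that problem by Krause \cite{Krause} and Mehlhorn \cite{Mehl}, among others. Golin and Li \cite{GL} noticed that these algorithms obeyed an ordering constraint that the problem does not impose. They dropped it, shifted items between bins, and extended Mehlhorn's amortization argument to obtain smaller additive errors. Here the unneeded constraint is that cells be trapezoids. Section \ref{sec:motivation} explains how our charging argument resembles theirs.

We count only point-line comparisons. For integer inputs on a word RAM see Chan and P\u{a}tra\c{s}cu \cite{CP}, and for a longer history see the introduction of \cite{CDILM}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations and definitions}
\label{sec:defs}

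\begin{Definition}
The {\em bin sizes} are $\theta_m=2^{-cc_m}$ for $m=1,2$. Thus $\theta_1+\theta_2=1$, $\theta_2\le\frac12$ and $c\le1$. Set
$$\gamma=2/\theta_2,\qquad K=2\lceil1/\theta_2\rceil+2 .$$
\end{Definition}
A reader interested only in equal costs may take $c=1$, $\theta_1=\theta_2=\frac12$, $\gamma=4$ and $K=6$ throughout. The cost of a node is the sum of the outcome costs on the path to it. By induction, every tree satisfies
\begin{equation}
\label{eq:kraft}
\sum_{\mbox{\scriptsize leaves }\ell}2^{-c\cdot cost(\ell)}=1 .
\end{equation}

\begin{Definition}
Let $P$ be a convex polygon with nonempty interior. A {\em crosscut} of $P$ is a segment whose ends lie on $\partial P$ and whose other points lie in $\inte P$. If edge $e$ meets $\inte P$, then $e\cap P$ is the {\em piece} of $e$ in $P$. An end of a piece that lies in $\inte P$ is a {\em tip}. A piece with no tip is a crosscut and is called a {\em chord}.
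\end{Definition}
Tips of different pieces are counted separately, even if they coincide. Two crosscuts {\em cross} if their four ends are distinct and alternate along $\partial P$. Chords never cross each other.

\begin{Definition}
A {\em marking} of $P$ declares each chord to be either a {\em wall} or {\em loose}. The walls divide $P$ into convex polygons called {\em rooms}. A vertex of a room that is not an end of one of its walls is a {\em free corner}. The {\em items} of a room are its walls, each of size 2, and its free corners, each of size 1. Their total size is the {\em order} of the room. The marking is {\em legal} if every room has at most two walls and order at most $K$.
\end{Definition}
Each wall is a whole side of exactly two rooms, and every other side of a room lies on $\partial P$. Each loose chord lies in one room. Adjacency across walls makes the rooms into a tree, and for a legal marking this tree is a path.

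\begin{Definition}
\label{def:pot}
Suppose that every edge $e$ has a {\em deadline} $D_e>0$. Set $q_e=2^{-cD_e}$ and $r_e(t)=\max(0,\lceil D_e-t\rceil)$. The {\em potential} of a marked polygon $P$ at cost $t$ is
$$\Phi(P,t)=\sum_{\mbox{\scriptsize\rm walls}}q_e+\sum_{\mbox{\scriptsize\rm loose chords}}2q_e+\sum_{\mbox{\scriptsize\rm tips}}\bigl(1+\gamma\, r_e(t)\bigr)q_e ,$$
where in each term $e$ is the edge to which the chord or tip belongs.
\end{Definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples of Splitting}
\label{sec:motivation}

This section is informal. Suppose first that the pieces in a cell are parallel chords. Locating a point among them is a coding problem. The coding algorithms of \cite{Mehl,GL} lay the weights along an interval, divide it into bins of relative sizes $2^{-cc_m}$, and recurse. The bin sizes are dictated by the costs, so some weights straddle a bin boundary, and the resulting error is charged to those weights. The point of the analysis in \cite{GL} is that a charged weight sits at an end of its group in every later call, where the shifting rule keeps it from being charged more than once again. The error therefore does not build up with the depth of the recursion.

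In the plane, the weights that straddle the boundary are the pieces crossed by the splitting line. A crossed piece enters both subproblems, and each part may be crossed again. The trapezoid methods \cite{Prep,SA} halt this doubling by pausing to search among the chords. Every pause wastes a constant number of comparisons. Pausing once every $k$ levels costs about $k$ for the doubling and $(\log n)/k$ for the pauses, which explains the term $2\sqrt{\log n}$.

We never pause. Every line divides the weight according to the bin sizes, and we arrange, as in coding, that whatever has been charged ends up in a safe position. A loose chord pays for being crossed once. Its parts then become walls, and a wall is never crossed. Only a piece with a tip can be crossed repeatedly, and it sheds at most one new chord per level. Each edge thus breaks into $O(\log n)$ parts, which accounts for the term $\log\log n$.

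To see why this term should be needed, take $n$ nested rectangles that have the same lower left corner. A line that halves the upper right corners tends to cross the sides of many of the rectangles. If these corners form a self-similar set that is far from collinear at every scale, then the same happens on $\Omega(\log n)$ scales. Section \ref{sec:examples}, Case 4, turns this into a proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algorithm}
\label{sec:alg}

The procedure $BUILD(P,t)$ receives a convex polygon $P$ with a legal marking, together with the cost $t$ already spent. It is outlined in Figure \ref{fig:alg}. The first call is $BUILD(\Delta,0)$, where $\Delta$ is a triangle that contains all edges in its interior. There are no chords in $\Delta$, so its marking is legal.

\begin{figure}[t]
\begin{tabbing}
\hspace*{.3in}\=\kill
$BUILD(P,t)$;\\
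{\bf if} no edge meets $\inte P$ {\bf then} return a leaf labelled with the face containing $\inte P$;\\
{\bf else}\\
\> (i) turn loose chords into walls for as long as the marking stays legal;\\
\> (ii) put weights on the chords and tips; let $W$ be their sum;\\
\> (iii) choose the gates $G_0,\ldots,G_k$;\\
\> (iv) sweep through the gates to a line with weight $\le\theta_1W$ behind and $\le\theta_2W$ ahead;\\
\> (v) cut $P$ along this line into $P_1,P_2$ and mark them;\\
\> {\bf for} $m=1,2$ {\bf do} $BUILD(P_m,t+c_m)$.
\end{tabbing}
\caption{The construction of the tree.}
\label{fig:alg}
\end{figure}

If $P$ contains no piece, it becomes a leaf. Otherwise we perform five steps.

\medskip
(i) {\em Shift.} While some loose chord can be declared a wall without making the marking illegal, declare it a wall. Afterwards, call a room {\em plain} if it has at most one wall and order less than $K$.

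\medskip
(ii) {\em Weigh.} Put weight $q_e$ at the midpoint of each wall, weight $2q_e$ at the midpoint of each loose chord, and weight $(1+\gamma(r_e(t)-1))q_e$ at each tip. If $M$ is the sum of $q_e$ over all tips, then the total weight is
\begin{equation}
\label{eq:W}
W=\Phi(P,t)-\gamma M .
\end{equation}

(iii) {\em Choose gates.} Let $R_1,\ldots,R_k$ be the rooms in path order. For $1\le i<k$, gate $G_i$ is the wall between $R_i$ and $R_{i+1}$. Two more gates, distinct from each other, are chosen: $G_0$ in $R_1$ and $G_k$ in $R_k$. In a plain room such a gate is any side that is not a wall. In any other room it is a crosscut that cuts off two consecutive free corners, as supplied by Lemma \ref{lem:gates}.

Room $R_i$ now has two gates, $G_{i-1}=aa'$ and $G_i=bb'$; see Figure \ref{fig:room}. Each has a {\em gate arc} in $\partial R_i$. This is the gate itself if the gate is a side of $R_i$, and otherwise it is the arc through the two corners that are cut off. Name the ends so that, clockwise, $\partial R_i$ consists of four closed arcs: the gate arc from $a$ to $a'$, a {\em flank} from $a'$ to $b'$, the gate arc from $b'$ to $b$, and a flank from $b$ to $a$. The flanks are disjoint and lie on $\partial P$. A flank may be a single point.

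A segment joining the two flanks is directed towards the flank containing $a'$. The open half-plane to its left is {\em behind} it and the open half-plane to its right is {\em ahead} of it. For a wall, the two adjacent rooms give the same direction.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (0,2)--(1.5,3)--(3.5,3)--(5,2);
\draw (0,0)--(2.5,-0.8)--(5,0);
\draw[line width=2pt] (0,0)--(0,2);
\draw[line width=2pt] (5,0)--(5,2);
\draw (0.375,2.25)--(3.1,3);
\draw (0.9,2.6)--(2.7,3);
\draw (1.25,-0.4)--(3.75,-0.4);
\draw[dashed] (0,0)--(2.1,3);
\draw[dotted] (0,0)--(5,2);
\node[left] at (0,0) {$z=a$};
\node[left] at (0,2) {$a'$};
\node[right] at (5,0) {$b$};
\node[right] at (5,2) {$b'$};
\node[above] at (2.1,3) {$x$};
\node[left] at (0,1) {$G_{i-1}$};
\node[right] at (5,1) {$G_i$};
\node[above right] at (4.2,2.5) {$\beta$};
\end{tikzpicture}
\caption{A room of order 7 whose gates are both walls. The dashed line pivots about $a$ and crosses two loose chords. Their four parts become walls.}
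\label{fig:room}
\end{figure}

\medskip
(iv) {\em Sweep.} List $G_0,\ldots,G_k$, inserting between $G_{i-1}$ and $G_i$ the segment $ab'$ of $R_i$. Let $g'$ be the first entry after $G_0$ that has weight at most $\theta_2W$ ahead of it, and let $g$ be the preceding entry. In some room $R$, the pair $(g,g')$ is either $(aa',ab')$ or $(ab',bb')$. The {\em pivot} $z$ is $a$ in the first case and $b'$ in the second. Let $\beta$ be the flank of $R$ that does not contain $z$.

Call a loose chord of $R$ {\em exposed} if both its ends lie on $\beta$. Move the weight of each exposed chord from its midpoint to its ends, $q_e$ to each. Now slide a point $x$ along $\beta$, so that the segment $zx$ turns from $g$ to $g'$. Stop at the first position at which the weight ahead is at most $\theta_2W$.

\medskip
(v) {\em Cut and mark.} The node compares the query with the line through $z$ and $x$. Let $P_1$ be the closure of the part of $P$ behind this line and $P_2$ the closure of the part ahead. Entering $P_m$ costs $c_m$. Let $X$ be the set of exposed chords that cross or touch $zx$. The walls of $P_m$ are the pieces in $P_m$ of the old walls and of the chords in $X$. All other chords of $P_m$ are loose. A piece that lies along the cutting line belongs to neither child.

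\medskip
Given the numbers $\theta_m$, $D_e$ and $q_e$, a call uses a number of arithmetic operations polynomial in $n$. The trees of Theorem \ref{thm:upper} have $O(n\log n)$ nodes, so they are built in polynomial time on a real RAM.

For comparison, the partitions of \cite{PY} dispose of a chord by cutting along it, which costs nothing in size but may be badly unbalanced. Here a wall is merely avoided until a balanced cut happens to run along it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analysis}
\label{sec:analysis}

Lemmas \ref{lem:shift}--\ref{lem:pot} concern a single call $BUILD(P,t)$ in which the marking is legal, there is at least one piece, and $t<D_e$ for every edge $e$ that has a piece. All weights in step (ii) are then positive, so $W>0$. Theorem \ref{thm:kraft} will show that every call other than a leaf is of this kind.

We use the following observation several times. Let $s$ be a crosscut of $P$ that lies in a room $R$ and is not a wall. Its ends are not interior to any wall, so every item of $R$ lies on one side of $s$, except for free corners that are ends of $s$. Each side contains a vertex of $R$ that is not on $s$, and hence contains an item. The total sizes $\mu',\mu''$ of the items on the two sides therefore satisfy
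\begin{equation}
\label{eq:mu}
\mu'\ge1,\qquad\mu''\ge1,\qquad\mu'+\mu''\le\mbox{order}(R)\le K .
\end{equation}
Declaring $s$ a wall creates rooms of orders $\mu'+2$ and $\mu''+2$. Cutting $P$ along $s$ creates rooms of at most these orders, since only the ends of $s$ can become new free corners.

\begin{Lemma}
\label{lem:shift}
After step (i):
\begin{description}
\item[a)] In a room with two walls, no loose chord separates the walls.
\item[b)] A plain room contains no loose chord.
\item[c)] In a room of order $K$ with at most one wall, every loose chord joins the two sides incident to some free corner, and neither of its ends is a free corner.
\end{description}
\end{Lemma}
\begin{proof}
A chord that separates two walls has $\mu',\mu''\ge2$, and so $\mu',\mu''\le K-2$. Declaring it a wall gives two rooms, each with two walls and order at most $K$. Step (i) would have done so. This proves (a).

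In a room with at most one wall, a new wall cannot create a room with three. A chord that stays loose must therefore have, say, $\mu''\ge K-1$. By (\ref{eq:mu}), the room has order $K$, $\mu'=1$, and no free corner is an end of the chord. The side of size 1 contains one free corner and no other vertex of the room off the chord. This proves (b) and (c).
\end{proof}

\begin{Lemma}
\label{lem:gates}
The gates $G_0$ and $G_k$ can be chosen so that:
\begin{description}
\item[a)] With the weights of step (ii), the weight behind $G_0$ and the weight ahead of $G_k$ are each at most $\theta_2W$.
\item[b)] In a room that is not plain, each gate arc is a wall or has two free corners in its interior, and every loose chord has both ends on one of the four arcs.
\end{description}
\end{Lemma}
\begin{proof}
In a room with two walls, the ends of a loose chord lie on the flanks, and by Lemma \ref{lem:shift}(a) on the same flank. In a plain room, an added gate lies on $\partial P$ and has no weight beyond it.

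It remains to treat a room $R$ of order $K$ with at most one wall. It has $K\ge6$ vertices. By Lemma \ref{lem:shift}(c), each of its loose chords cuts off a single free corner. Consider a side joining free corners $v$ and $v'$. Chords do not cross, so there is a point interior to this side such that the chords around $v$ meet the side between $v$ and that point, inclusive, and those around $v'$ meet it between that point and $v'$. Call this point a {\em port}. The ends of the wall, if there is one, are also ports. Every free corner now lies alone between two consecutive ports, and the chords around it have both ends on the closed arc between those ports.

Group the free corners into disjoint pairs of consecutive ones. For each pair, join the port preceding it to the port following it. Any of these crosscuts may serve as a gate as far as (b) is concerned. The parts of $P$ strictly beyond them are disjoint, so at most $\lceil1/\theta_2\rceil-1$ of these parts weigh more than $\theta_2W$. If $R$ has one wall, there are $(K-2)/2=\lceil1/\theta_2\rceil$ pairs and we need one gate. If it has none, there are $\lceil1/\theta_2\rceil+1$ pairs and we need two. In both cases enough of the crosscuts satisfy (a).
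\end{proof}

The next lemma says that neither bin overflows.

\begin{Lemma}
\label{lem:sweep}
Step (iv) finds a crosscut $zx$ of $P$ that has, with the moved weights, weight at most $\theta_1W$ behind it and at most $\theta_2W$ ahead of it. The only chords it can cross are the exposed ones.
\end{Lemma}
\begin{proof}
For any $x\in\beta$ the segment $zx$ lies in $R$, so it crosses no wall and no chord of another room. A loose chord of $R$ has both ends on one of the four arcs. It is crossed only if $z$ or $x$ lies strictly between its ends on that arc. But $z$ is interior to none of the arcs, and $x$ can be interior only to $\beta$. So only exposed chords can be crossed, and $g$ and $g'$ cross no chord at all.

The entry $g'$ exists because $G_k$ qualifies. The weight behind $g$ is at most $\theta_1W$: either $g=G_0$ and Lemma \ref{lem:gates}(a) applies, or more than $\theta_2W$ lies ahead of $g$. If an uncrossed chord has an end strictly on one side of a line, then so is its midpoint. Moving the weights therefore increases neither the weight behind $g$ nor the weight ahead of $g'$.

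As $zx$ turns, a weighted point can only pass from being ahead, to being on the line, to being behind. So there is a first position with weight at most $\theta_2W$ ahead. If this position is $g$, the bound on the weight behind has been shown. Otherwise, just before it, more than $\theta_2W$ was ahead, and none of that weight is yet behind.

Finally, $z$ and $x$ are distinct points of $\partial P$, so it suffices to show that their line meets $\inte P$. If $R$ is not plain, both its gates are crosscuts. The part of $P$ behind the first gate is then nonempty and behind $zx$, and the part ahead of the second is nonempty and ahead of $zx$. If $R$ is plain, no weight was moved, so all weight lies in $\inte P$. A line missing $\inte P$ would have weight $W$ on one side, which the two bounds exclude.
\end{proof}

We now show that the chords that were met can all be protected.

\begin{Lemma}
\label{lem:legal}
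The markings of $P_1$ and $P_2$ are legal.
\end{Lemma}
\begin{proof}
First ignore the new walls that come from $X$. If $zx$ is a wall, each of the two adjacent rooms loses a wall and gains at most two free corners. If it is not, only $R$ changes, and $\mu',\mu''\le K-2$. For plain $R$ this follows from (\ref{eq:mu}). For any other $R$ it holds because the two gate arcs lie on opposite sides of $zx$ and each carries items of size 2. So the markings are legal up to this point.

Now suppose that $X\ne\emptyset$. Then $R$ is not plain, and at most $K-4$ of its free corners lie on $\beta$. Let $R'=R\cap P_m$ be a room that contains pieces of chords in $X$. It has at most one wall. Apart from $z$ and $x$, its items are items of $R$, and they exclude those of one gate arc. This is also true when $zx$ is a wall, in which case that wall is the excluded item.

Each piece in $R'$ of a chord in $X$ joins a point of $zx$ other than $z$ to a point of $\beta$ other than $x$. These pieces do not cross, so they are linearly ordered. They divide $R'$ into a {\em first} room, which contains $z$ and the old wall of $R'$ if there is one, some {\em middle} rooms, and a {\em last} room.

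The last room has one wall. Its free corners are among $x$ and the free corners of $R$ on $\beta$. Its order is at most $2+1+(K-4)<K$.

A middle room is bounded by two walls, a part of $zx$ and a part of $\beta$. If it contains $x$, then $x$ is an end of one of these walls. Its free corners are therefore free corners of $R$ on $\beta$, and its order is at most $4+(K-4)=K$.

The first room has at most two walls. Let its new wall be a part of the chord $s\in X$. By (\ref{eq:mu}), some free corner $v$ of $R$ lies on $\beta$ strictly between the ends of $s$. The first room lies on the other side of $s$, so it does not contain $v$. It contains $x$ only if $x$ is an end of the new wall. Its items are thus the new wall, possibly $z$, and items of $R$ other than $v$ and those of one gate arc. Its order is at most $2+1+(K-1-2)=K$.
\end{proof}

\begin{Lemma}
\label{lem:pot}
$\Phi(P_m,t+c_m)\le\theta_m\,\Phi(P,t)$ for $m=1,2$.
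\end{Lemma}
\begin{proof}
Step (i) can only lower the potential, so we may evaluate $\Phi(P,t)$ after it. We charge the terms of $\Phi(P_m,t+c_m)$ to the weight in the open half-plane on the side of $P_m$. By Lemma \ref{lem:sweep} this weight is at most $\theta_mW$.

\medskip\noindent\underline{Chords of $P$ not in $X$:}
Such a chord is not crossed. If it has a piece in $P_m$, it keeps its marking and its potential. If it is not exposed, its weight is at its midpoint, which lies in the open half-plane. If it is exposed, it does not touch the line, so both of its ends lie there.

\medskip\noindent\underline{Chords in $X$:}
A piece in $P_m$ of such a chord is a wall and has potential $q_e$. One of its ends is an end of the old chord that lies in the open half-plane, and this end carries weight $q_e$.

\medskip\noindent\underline{Pieces of $P$ with a tip:}
A tip in $P_m$ is a tip in $P$ that lies in the open half-plane. Since $c_m\ge1$ and $r_e(t)\ge1$, we have $r_e(t+c_m)\le r_e(t)-1$. So its new potential is at most its weight. A piece that has a tip in $P$ but none in $P_m$ becomes a loose chord of potential $2q_e$. These new chords are the only terms not charged to any weight, and they add up to at most $2M$.

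\medskip
Using (\ref{eq:W}) and $\theta_m\gamma\ge2$, we get
$$\Phi(P_m,t+c_m)\le\theta_mW+2M=\theta_m\Phi(P,t)-(\theta_m\gamma-2)M\le\theta_m\Phi(P,t).$$
\end{proof}

Combining the lemmas gives the Kraft inequality announced in the introduction.

\begin{Theorem}
\label{thm:kraft}
Suppose that the deadlines satisfy
\begin{equation}
\label{eq:cond}
\sum_e 2\bigl(1+\gamma\lceil D_e\rceil\bigr)\,2^{-cD_e}<1 .
\end{equation}
Then $G$ is located by a tree in which every leaf costs less than $\max_eD_e+c_2+3$, and every query in a face $f$ costs less than $\max_{e\subseteq\partial f}D_e+c_2+3$.
\end{Theorem}
\begin{proof}
We claim that every call $BUILD(P,t)$ has a legal marking and satisfies $\Phi(P,t)<2^{-ct}$. For the first call this is (\ref{eq:cond}). Suppose that it holds for some call. A piece of $e$ contributes at least $q_e=2^{-cD_e}$ to the potential, so
\begin{equation}
\label{eq:dead}
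t<D_e\quad\mbox{for every edge $e$ that meets $\inte P$.}
\end{equation}
Unless the call is a leaf, the lemmas therefore apply. Since $\theta_m2^{-ct}=2^{-c(t+c_m)}$, Lemmas \ref{lem:legal} and \ref{lem:pot} give the claim for both children.

By (\ref{eq:dead}) the recursion ends, and every leaf has $t<\max_eD_e+c_2$. Suppose that a query in $f$ reaches an internal node with cell $P$. Then $\inte P$ meets the open set $f$. It also meets an edge, so it is not contained in $f$. Hence it meets an edge $e\subseteq\partial f$, and $t<D_e$. The query therefore ends with $t<\max_{e\subseteq\partial f}D_e+c_2$.

Finally, put three comparisons with the sides of $\Delta$ above the root, with the inner side as the cheap one. They add 3 to the cost of a query that enters $\Delta$. Any other query is answered with the unbounded face at cost at most $2+c_2$.
\end{proof}

For $0<u\le1$ set $\Lambda(u)=\log(1/u)+\log\log(4/u)$. Let $B$ be the least positive integer with $2^B>(\gamma/c)(B+6)$. For equal costs, $B=6$.

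\begin{Corollary}
\label{cor:weights}
If $u_e>0$ and $\sum_eu_e\le1$, then Theorem \ref{thm:kraft} applies with $D_e=\frac1c(\Lambda(u_e)+B)$.
\end{Corollary}
\begin{proof}
Let $\lambda=\log(4/u_e)\ge2$. Then $cD_e\le2\lambda+B\le(2+B/2)\lambda$ and $2+2\gamma\le2\gamma\lambda/c$. So
$$2(1+\gamma\lceil D_e\rceil)\le2+2\gamma+2\gamma D_e\le(\gamma/c)(B+6)\lambda<2^B\lambda .$$
Since $2^{-cD_e}=u_e/(2^B\lambda)$, the term of $e$ in (\ref{eq:cond}) is less than $u_e$.
\end{proof}

\begin{Theorem}
\label{thm:upper}
Every subdivision with $n\ge2$ edges is located by a tree with $O(n\log n)$ nodes in which every query costs less than
$$\frac1c\bigl(\log n+\log\log(4n)+B\bigr)+c_2+3 .$$
\end{Theorem}
\begin{proof}
Take $u_e=1/n$ in Corollary \ref{cor:weights}. Every term of (\ref{eq:kraft}) is then $\Omega(1/(n\log n))$, which bounds the number of leaves.
\end{proof}

A {\em search graph} is defined like a tree, except that a node may have several parents. Using cuttings to reduce the size of a point location structure is a standard technique; see, e.g., \cite{AMMW}. We need two published results.
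\begin{itemize}
\item \cite{dBS} Given $m$ noncrossing segments and $1\le s\le m$, any triangle can be partitioned into $O(s)$ triangles, the interior of each of which meets at most $m/s$ of the segments. Such a partition is called a {\em cutting}.
\item \cite{Kirk} A subdivision with $m\ge2$ edges has a search graph with $O(m)$ nodes and height $O(\log m)$.
\end{itemize}

\begin{Theorem}
\label{thm:linear}
Every subdivision with $n$ edges has a search graph with $O(n)$ nodes in which every query costs at most $\frac1c(\log n+\log\log n)+O(\log\log\log n)$.
\end{Theorem}
\begin{proof}
We may assume that $n$ is large. The sides of a cutting with parameter $s$, subdivided at its $O(s)$ vertices, form a subdivision with $O(s)$ edges. By Theorem \ref{thm:upper}, a tree with $O(s\log(2s))$ nodes finds a triangle containing the query at cost $\frac1c\log(s\log(2s))+O(1)$.

First cut $\Delta$ with $s=\lceil n/\log n\rceil$. The tree has $O(n)$ nodes and costs $\frac1c\log n+O(1)$. The interior of each of the $O(n/\log n)$ triangles meets some number $m\le\log n$ of edges. If $m>0$, cut the triangle again, with $s=\min(m,\lceil\log n/\log\log n\rceil)$. Each of these second trees has $O(\log n)$ nodes and costs at most $\frac1c\log\log n+O(1)$.

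There are now $O(n/\log\log n)$ triangles, and the interior of each meets at most $\log\log n$ edges. In each triangle, finish with the structure of \cite{Kirk} for its sides and the pieces inside it. This takes $O(\log\log n)$ nodes and costs $O(\log\log\log n)$. All leaves that name the same triangle share one copy of the structure for that triangle, so each of the three stages has $O(n)$ nodes in total.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
\label{sec:examples}

The first three cases specialize the upper bounds and set them beside earlier ones. The fourth is a family of subdivisions on which no tree beats Theorem \ref{thm:upper} by more than a constant.

\medskip\noindent\underline{Case 1:} Equal costs.\\
Here $c=c_2=1$ and $B=6$, so Theorem \ref{thm:upper} gives height at most $\log n+\log\log(4n)+10$. The excess over binary search falls from $(2+o(1))\sqrt{\log n}$ to $\log\log n+O(1)$. In linear space it falls to $(1+o(1))\log\log n$.

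\medskip\noindent\underline{Case 2:} $c_1=1$ and $c_2=2$.\\
Here $\theta_1=(\sqrt5-1)/2$, $c=0.694\ldots$ and $K=8$. The worst-case cost is at most $(1.440\ldots)(\log n+\log\log n)+O(1)$. Reusing the tree of Case 1 would guarantee only the leading factor 2.

\medskip\noindent\underline{Case 3:} Known face probabilities.\\
Suppose that a query lies in face $f$ with probability $p_f$, and let $H=\sum_fp_f\log(1/p_f)$. Suppose also that each face of positive probability has at most $\kappa=O(1)$ edges. Apply Corollary \ref{cor:weights} with
$$u_e=\frac1{2n}+\sum_{f:\,e\subseteq\partial f}\frac{p_f}{2\kappa}.$$
Every query in a face $f$ with $p_f>0$ costs at most $\frac1c\Lambda(p_f/(2\kappa))+O(1)$. By concavity of the logarithm, the expected cost is at most
\begin{equation}
\label{eq:entropy}
\frac1c\bigl(H+\log(H+1)\bigr)+O(1),
\end{equation}
however the queries are distributed inside the faces. Since $u_e\ge1/(2n)$, the same tree meets the worst-case bound (\ref{eq:new}) and has $O(n\log n)$ nodes. The structure of \cite{AMMW} has the larger excess $O(\sqrt H+1)$, but only linear size.

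\medskip\noindent\underline{Case 4:} Nested rectangles.\\
Let $\eps=1/100$, $s_0=(0,0)$, $s_1=(1,2)$ and $s_2=(3,3)$. For a word $U=U_0\ldots U_{r-1}$ over $\{0,1,2\}$ set
$$z_U=\sum_{i<r}\eps^is_{U_i}.$$
Fix $h\ge1$ and $N=3^h$. The letter $w$ always denotes a word of length $h$, and $\avg$ is the average over these $N$ words. If $w'$ precedes $w$ lexicographically and they first differ at position $r$, then
\begin{equation}
\label{eq:diff}
\mbox{both coordinates of $z_w-z_{w'}$ lie between $\eps^r/2$ and $4\eps^r$.}
\end{equation}
The axis-parallel rectangles with lower left corner $(-11,-11)$ and upper right corners $z_w$ are therefore nested. Their boundaries form a subdivision $\Gamma_h$ with $4N$ edges. Let $F_w$ be the face inside the rectangle of $w$ and outside all smaller ones. It has at most six edges.

Fix any tree that locates $\Gamma_h$. We use only queries that lie on none of its lines, so the handling of ties is irrelevant. Let $L_w$ be the number of leaves reached by such queries from $F_w$, and let $C_w$ be the largest cost of one of these leaves. Our aim is to show that $L_w$ is typically of order $\log N$ or more.

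For $0\le r<h$, let $T_r(w)$ be the triangle with vertices
$$z_w,\qquad z_w-(10\eps^r,0),\qquad z_w-(0,10\eps^r).$$
Call it {\em active} if $w_r\ne0$. In that case let $U$ be the prefix of $w$ of length $r$. By (\ref{eq:diff}), $\inte T_r(w)$ contains $z_{w'}$ for every $w'$ with prefix $U0$.

For each $w$ choose a query $y_w\in F_w$, the {\em probe} of $w$, very close to $z_w$. If the probes are close enough, then $y_w\in\inte T_r(w)$ for all $r$, and the interior of an active $T_r(w)$ contains the probes of all words with prefix $U0$.

Follow the path of $y_w$. An active $T_r(w)$ stays inside the current cell until some line on the path meets its interior. This must happen, because its interior contains probes from other faces. We say that the first node with such a line {\em breaks} $T_r(w)$. Let $J_v(w)$ be the number of active triangles of $w$ that node $v$ breaks, and let $N_v$ be the number of probes that pass through $v$.

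\begin{Lemma}
\label{lem:leaves}
$L_w\ge1+|\{v\mid J_v(w)>0\}|$.
\end{Lemma}
\begin{proof}
Let $v$ break $T=T_r(w)$. Then $T$ lies in the cell of $v$, and some vertex of $T$ lies strictly on the side of the line opposite to $y_w$. All three vertices of $T$ lie on the top or right side of the rectangle of $w$, so the points of $\inte T$ close enough to any of them lie in $F_w$. An open subset of $F_w$ thus enters the child of $v$ that is off the path of $y_w$. Different nodes $v$ give disjoint subtrees, and none of these contains the leaf of $y_w$.
\end{proof}

One line may break many triangles of the same word, but it can do this for only a small fraction of the words.

\begin{Lemma}
\label{lem:jump}
For every internal node $v$, $\ \sum_wJ_v(w)^2\le45N_v$.
\end{Lemma}
\begin{proof}
For a word $U$ of length $r$, let $Q_U$ be the square $z_U+\eps^r[-10,4]^2$. It contains $T_r(w)$ whenever $U$ is a prefix of $w$. It also contains $Q_{U0}$, $Q_{U1}$ and $Q_{U2}$. These three squares lie within distance $0.15\,\eps^r$ of $z_{U0}$, $z_{U1}$ and $z_{U2}$ respectively, and these points form a triangle whose smallest altitude is $\eps^r/\sqrt2>0.3\,\eps^r$. So no line meets all three squares. By induction, a line meets at most $2^j$ of the $3^j$ squares $Q_{UV}$ with $|V|=j$.

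Call a word $U$ of length less than $h$ {\em supported} if the probes of all words with prefix $U0$ pass through $v$. Let $\cal U$ be the set of supported words that have no supported proper prefix. This set is prefix-free. For each $U\in\cal U$, at least a third of the words with prefix $U$ send their probes through $v$. Hence at most $3N_v$ words have a prefix in $\cal U$.

Suppose that $J_v(w)\ge j+1$, where $j\ge0$. Then $v$ breaks active triangles $T_r(w)$ and $T_{r'}(w)$ with $r'\ge r+j$. Since $T_r(w)$ lies in the cell of $v$, the prefix of $w$ of length $r$ is supported. So $w$ has a prefix $U\in\cal U$ with $|U|\le r$. The line of $v$ meets $T_{r'}(w)\subseteq T_{|U|+j}(w)$, and so it meets the square of the prefix of $w$ of length $|U|+j$. This can hold for at most a fraction $(2/3)^j$ of the words with prefix $U$. Therefore
$$\sum_wJ_v(w)^2=\sum_{j\ge0}(2j+1)\,|\{w\mid J_v(w)\ge j+1\}|\le3N_v\sum_{j\ge0}(2j+1)\left(\frac23\right)^j=45N_v .$$
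\end{proof}

\begin{Theorem}
\label{thm:lower}
Every tree that locates $\Gamma_h$ satisfies
$$c\cdot\avg C_w\ \ge\ \log N+\log\log N-10-\log(1/c).$$
Consequently $OPT(n)\ge\frac1c(\log n+\log\log n)-O(1)$.
\end{Theorem}
\begin{proof}
Write $\bar C=\avg C_w$ and $S_w=\sum_vJ_v(w)^2$. Every outcome costs at least 1, so $y_w$ passes through at most $C_w$ internal nodes. Thus $\sum_vN_v\le N\bar C$, where $v$ ranges over the internal nodes. Lemma \ref{lem:jump} then gives $\avg S_w\le45\bar C$.

Let $m_w$ be the number of nonzero letters of $w$. Each active triangle is broken exactly once, so $\sum_vJ_v(w)=m_w$. The Cauchy--Schwarz inequality and Lemma \ref{lem:leaves} give
$$(1+m_w)^2\le L_w\,(1+S_w).$$
For a uniformly random word, $m_w$ is binomial with parameters $h$ and $2/3$, so
$$\avg\frac1{1+m_w}=\frac{3\,(1-3^{-h-1})}{2(h+1)}<\frac3{2(h+1)} .$$
Taking logarithms and applying Jensen's inequality twice, we obtain
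\begin{equation}
\label{eq:L}
\avg\log L_w\ \ge\ 2\log\frac{2(h+1)}3-\log(1+45\bar C).
\end{equation}

Queries from different faces reach different leaves, so (\ref{eq:kraft}) gives $\sum_wL_w2^{-cC_w}\le1$. One more use of Jensen's inequality yields
\begin{equation}
\label{eq:C}
c\,\bar C\ \ge\ \log N+\avg\log L_w .
\end{equation}

If $c\bar C\ge2\log N$, the claimed bound holds. Otherwise $1+45\bar C\le(91/c)\log N$. Also $2(h+1)/3\ge0.42\log N$. Since $91/0.42^2<2^{10}$, the right side of (\ref{eq:L}) is at least $\log\log N-10-\log(1/c)$, and (\ref{eq:C}) proves the first statement.

For the second, take the largest $h$ with $4\cdot3^h\le n$. Then $\Gamma_h$ has at most $n$ edges and $N>n/12$.
\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} together prove (\ref{eq:new}).

\medskip
{\em\small Note: Theorem \ref{thm:lower} bounds an average over the faces. Taking $p_{F_w}=1/N$ therefore shows that (\ref{eq:entropy}) is also tight up to a constant, as a guarantee that must hold for every distribution inside the faces. Furthermore, by (\ref{eq:L}), a tree of height $O(\log N)$ for $\Gamma_h$ has $\Omega(N\log N)$ leaves. This is the analogue, for arbitrary cutting lines, of the bound in \cite{Arya}.}

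%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and Open Questions}

In the worst case, searching a planar subdivision takes $\log\log n\pm O(1)$ more comparisons than searching a sorted list of the same size. In the upper bound the search tree resembles a code: every cut respects the bin sizes, and a chord that has been charged is placed where it cannot be charged again. Several questions remain.

The first concerns space. The trees that attain (\ref{eq:new}) have $O(n\log n)$ nodes, and the note above shows that shallow trees cannot always be smaller. Search graphs can. We do not know whether the term $O(\log\log\log n)$ in Theorem \ref{thm:linear} can be replaced by a constant.

The second concerns precision. Our lines pass through points created by earlier cuts, so their coefficients can be much longer than the input coordinates. The linear decision tree model does not charge for this, but an implementation would. Can (\ref{eq:new}) be attained with lines that are each determined by a bounded number of input vertices?

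Finally, our lower bound for the expected cost lets the distribution inside the faces depend upon the tree. It does not decide whether the full term $\log H$ in (\ref{eq:entropy}) is needed when that distribution is known in advance.

\end{document}
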